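\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Lefschetz properties for subvarieties of Shimura varieties]
{Lefschetz properties for arbitrary subvarieties of Shimura varieties}
\author{Claude}
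\date{Autonomous unpublished manuscript}

\begin{abstract}
The restriction problem for a Shimura variety asks which classes remain non-zero on some Hecke translate
of a given subvariety. It has mainly been studied for Shimura subvarieties.
We solve it for holomorphic forms and an arbitrary subvariety, by a criterion that involves only the special closure
of the subvariety and the dimensions of its projections. The same criterion is sufficient for strongly primitive
cuspidal classes of any Hodge type. In particular, if the group is simple, then all these classes satisfy the Lefschetz
property on every Hodge generic subvariety, in all degrees up to its dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}
Let $(G,X)$ be a connected Shimura datum with $G$ adjoint, let $\Gamma\subset G(\QQ)^+$ be a torsion-free
arithmetic subgroup, and let $\pi\colon X\to S=\Gamma\backslash X$ be the quotient map.
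We write $\cG=G(\RR)^+$ and fix a $\cG$-invariant K\"ahler form~$\omega$ on~$X$.
Let $Y\subset S$ be an irreducible closed subvariety of dimension $d\ge1$, with a resolution of singularities
$\widetilde Y\to Y$. For a subgroup $\Gamma'\subset\Gamma$ of finite index put
$S_{\Gamma'}=\Gamma'\backslash X$ and $Y_{\Gamma'}=\widetilde Y\times_S S_{\Gamma'}$, and set
\[
H^*(S_\infty)=\varinjlim_{\Gamma'} H^*(S_{\Gamma'};\CC),\qquad
H^*(Y_\infty)=\varinjlim_{\Gamma'} H^*(Y_{\Gamma'};\CC).
\]
The transition maps are injective. The group $G(\QQ)^+$ acts on $H^*(S_\infty)$, and we denote
by $\Res_\gamma(\alpha)$ the pull-back of $\gamma^*\alpha$ to $H^*(Y_\infty)$. The map
\begin{equation}\label{defRes}
\Res=(\Res_\gamma)_\gamma\colon\; H^*(S_\infty)\longrightarrow \prod_{\gamma\in G(\QQ)^+} H^*(Y_\infty)
\end{equation}
is called the {\it virtual restriction} to~$Y$. For a holomorphic form $\alpha$ on some $S_{\Gamma'}$
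we define $\Res(\alpha)$ in the same way, by pulling back forms instead of classes.
The subvariety $Y$ is called {\it Hodge generic} if it lies in no proper special (that is, Shimura) subvariety of~$S$.

The {\it restriction problem} is to decide which classes survive under~\eqref{defRes}.
The model is the Lefschetz hyperplane theorem, by which restriction from a smooth projective variety to a smooth
complete intersection of ample divisors is injective in degrees up to the dimension of the latter. We first recall what is known.

For {\bf\textit{ball quotients}} and their Shimura subvarieties, the problem goes back to Oda~\cite{Od}, who treated degree one.
Harris and Li~\cite{HL} conjectured injectivity in all degrees $\le d$, and Venkataramana~\cite{Ve} proved this for compact~$S$.
For the non-compact case see~\cite{NR, Ni}.

For {\bf\textit{special subvarieties}} in higher rank, injectivity in degrees $\le d$ often fails.
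Clozel and Venkataramana~\cite{CV} decided the case of holomorphic forms by a criterion of linear algebra.
For other classes, the main tool is the following result.

\smallskip

\noindent{\bf Theorem A} (\cite{Ve}). {\it Let $S$ be compact and $Y$ special, and let $[\widehat Y]\in H^*(S)$ be the
invariant class given by the compact dual of~$Y$. If $\Res(\alpha)=0$, then $\alpha\cup[\widehat Y]=0$.}

\smallskip

\noindent Bergeron~\cite{Be1, Be2} combined it with Schubert calculus to obtain many injectivity
theorems for strongly primitive classes, whose definition is recalled below.

For {\bf\textit{other subvarieties}}, the proof of Theorem~A still applies, with $[\widehat Y]$ replaced by the
invariant part of the cycle class of~$Y$. This settles the problem for compact~$S$ when that invariant part has to be a multiple
of a power of~$\omega$, as for ball quotients. In general, however, $Y$ has no compact dual, and there is no formula for this class.
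Our aim is to treat all subvarieties, in Shimura varieties of any rank.

We need some notation. Fix a point $o\in X$, with stabilizer $K\subset\cG$ and holomorphic tangent space $V=T_oX$.
The {\it lift} of a differential form $\alpha$ on~$X$ is the function
\[
\cG\to \Lambda\bigl(V^*\oplus\overline{V}{}^*\bigr),\qquad h\mapsto (h^*\alpha)_o .
\]
Let $\mathfrak t$ be the Lie algebra of a maximal torus of~$K$. Its weights $\beta$ on~$V$ have multiplicity one;
let $z_\beta$ be corresponding linear coordinates on~$V$. For $x\in i\mathfrak t$ define
\begin{equation}\label{defex}
e_x=\bigwedge_{\beta(x)>0}dz_\beta\wedge\bigwedge_{\beta(x)<0}d\bar z_\beta,\qquad
W_x=\{z_\beta=0 \text{ whenever } \beta(x)\ne0\}\subset V,
\end{equation}
and put $R(x)=\deg e_x=\codim W_x$. Let $E_x$ be the $K$-module generated by~$e_x$.
Denote by $H_x\subset H^{R(x)}(S_\infty)$ the space of classes of harmonic cusp forms whose lifts take values in~$E_x$.
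(The cuspidality condition is empty if $S$ is compact.)
The elements of $\sum_x H_x$ are the {\it strongly primitive} cuspidal classes.
In the classification of Vogan and Zuckerman~\cite{VZ}, $H_x$ is the part of lowest degree in the cuspidal
cohomology that comes from one cohomological representation.

\begin{theorem}\label{thm1}
Suppose that $G$ is $\QQ$-simple and that $Y$ is Hodge generic, of dimension~$d$.
\begin{itemize}
\item[(i)] The virtual restriction is injective on holomorphic forms of degree $\le d$.
\item[(ii)] It is injective on the sum of the spaces $\omega^j H_x$ with $R(x)+j\le d$. In particular, it is injective on
strongly primitive cuspidal classes of degree $\le d$.
\item[(iii)] If $S$ is compact, then {\rm (ii)} holds with $\gamma$ in~\eqref{defRes} confined to a finite set that depends only on~$Y$.
\end{itemize}
\end{theorem}

Nothing is assumed about the codimension, the singularities or the normal bundle of~$Y$. The bound on the degree
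is optimal, since holomorphic forms of degree $>d$ vanish on~$Y$.

Now let $G$ and $Y$ be arbitrary. The smallest special subvariety containing~$Y$ comes from a connected Shimura
subdatum $(H,X_H)$, where $X_H$ contains an irreducible component $\cY$ of $\pi^{-1}(Y)$.
The decomposition of $H^{\rm ad}$ into $\QQ$-simple factors gives $X_H=X_1\times\dots\times X_r$.
We take $o\in X_H$ and write $T_oX_H=V_1\oplus\dots\oplus V_r$.
For $I\subset\{1,\dots,r\}$ let $p_I$ be the projection to $X_I=\prod_{i\in I}X_i$, and let $d_I$ be the generic rank
of $p_I$ on~$\cY$; thus $d_\emptyset=0$. For a linear subspace $W\subset V$ put
\begin{equation}\label{defc}
c_I(W)=\min_{k\in K}\ \codim_V\Bigl(kW+\sum_{i\notin I}V_i\Bigr).
\end{equation}
We call $W$ {\it admissible} if $c_I(W)\le d_I$ for all~$I$.

By a theorem of Kostant~\cite{Ko}, the $K$-module $\Lambda V^*$ is multiplicity free, and the lowest weight vector of
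each constituent is a monomial $dz_A=\bigwedge_{\beta\in A}dz_\beta$. Put $W_A=\{z_\beta=0,\ \beta\in A\}$.
The values of the lift of a holomorphic form~$\alpha$ span a $K$-submodule $M(\alpha)\subset\Lambda V^*$.
We say that $A$ {\it occurs} in~$\alpha$ if $dz_A$ is the lowest weight vector of a constituent of $M(\alpha)$.

\begin{theorem}\label{thm2}
Let $Y$ be any irreducible closed subvariety of~$S$, of dimension $d\ge 1$.
\begin{itemize}
\item[(i)] A holomorphic form $\alpha$ satisfies $\Res(\alpha)\ne0$ if and only if $W_A$ is admissible for some $A$
that occurs in~$\alpha$.
\item[(ii)] The virtual restriction is injective on the sum of the spaces $\omega^jH_x$ with $W_x$ admissible and $R(x)+j\le d$.
\item[(iii)] If $S$ is compact, then {\rm (ii)} holds with $\gamma$ in~\eqref{defRes} confined to a finite set that depends only on~$Y$.
\end{itemize}
\end{theorem}

If $Y$ is special, admissibility reduces to $c_\emptyset(W)=0$, and part~(i) becomes the criterion of~\cite{CV}.
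In the situation of Theorem~\ref{thm1} we have $r=1$ and $V_1=V$, so $W$ is admissible exactly when $\codim W\le d$.
Thus Theorem~\ref{thm1} is a special case of Theorem~\ref{thm2}.

For classes that are not holomorphic, we prove only that the criterion is sufficient.
Also, Theorem~\ref{thm1} does not cover all classes of degree $\le d$. That stronger statement is false in general
(Example~\ref{ex2}), and we leave open when it holds for compact~$S$.

The proof runs as follows. For $\alpha\in H_x$, the average of $\alpha\wedge\bar\alpha$ over Hecke translates is, up to a
scalar, a universal form: it depends on~$x$, but not on $\alpha$ or on the level. It can therefore be computed from the
single monomial~$e_x$. The result is semipositive, and it is non-zero on~$Y$ exactly when $\cY$ is somewhere transversal
to a translate of~$W_x$. We decide this last question by applying the Ax--Schanuel theorem to a family of parallel affine subspaces.

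Both steps have precedents. Averaging over Hecke translates is the method of~\cite{Ve}, and our universal form is
analogous to the pull-push form of Tayou and Tholozan~\cite{TT}. The use of Ax--Schanuel to produce intersections
of the expected dimension comes from the work on likely intersections~\cite{EZ, ES, KU}; see also~\cite{GMST, LL}.
Proposition~\ref{prop1} below is an infinitesimal version of that argument.

Section~\ref{section2} collects the tools. The theorems are proved in Section~\ref{section3}.
Section~\ref{section4} contains examples and applications to Betti numbers of congruence covers,
including those of the moduli space of curves.

\section{The Ax--Schanuel theorem and Hecke averages}\label{section2}

A {\it weakly special} subvariety of~$X$ is a subset $\{x'\}\times X''$, where $X'\times X''\subset X$ is the domain of a
Shimura subdatum, split according to a decomposition over~$\QQ$ of its adjoint group; see~\cite{Mo}.
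A point of~$X$ is {\it Hodge generic} if its image lies in no proper special subvariety of~$S$.
Hence the weakly special subvarieties through a Hodge generic point are the fibres of the projections of~$X$ defined by
the $\QQ$-factors of~$G$. We use the following form of the Ax--Schanuel theorem.

\smallskip

\noindent{\bf Theorem B} (Mok--Pila--Tsimerman~\cite{MPT}). {\it Let $L$ be an irreducible algebraic subvariety of the
compact dual of~$X$, let $Z\subset S$ be an irreducible algebraic subvariety, and let $U$ be an irreducible analytic
component of $L\cap\pi^{-1}(Z)$. If $U$ lies in no proper weakly special subvariety of~$X$, then
$\dim U\le\dim L+\dim Z-\dim X$.}

\smallskip

For non-compact $S$ we need three further standard facts.
\begin{itemize}
\item[1)] The lift of a cusp form is bounded, and so are its left-invariant derivatives.
\item[2)] A closed cusp form can be written as $\beta_c+d\eta$, where $\beta_c$ is closed with compact support and $\eta$ is
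bounded. Indeed, the inclusion of compactly supported forms into rapidly decreasing forms is a
quasi-isomorphism~\cite[Section~5]{Bo}.
\item[3)] The volume $\int_{\widetilde Y}\omega^d$ is finite. Indeed, by the Schwarz lemma the pull-back of~$\omega$ is
dominated by a Poincar\'e metric near the boundary of a normal crossings compactification of~$\widetilde Y$.
\end{itemize}

The next lemma is part of the theory of~\cite{VZ}. We include its short proof.

\begin{lemma}\label{lem1}
The $K$-modules $E_x$ are irreducible. If $E_x\cong E_{x'}$, then $E_x=E_{x'}$ and $W_{x'}\in K\cdot W_x$.
\end{lemma}
\begin{proof}
Applying the Weyl group of~$K$ to $x$ changes neither $E_x$ nor the $K$-orbit of~$W_x$. So we may assume that $x$ and $x'$
are dominant for a fixed system of positive roots of~$K$. The factors of~$e_x$ span the sum of the eigenspaces
of~$x$ in $V^*\oplus\overline V{}^*$ with negative eigenvalue. This sum is stable under the negative Borel subalgebra of
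$\mathrm{Lie}(K)_\CC$. Thus $e_x$ is a lowest weight vector, and $E_x$ is irreducible.

If $E_x\cong E_{x'}$, then $e_x$ and $e_{x'}$ have the same weight. The eigenvalue of~$x$ on~$e_x$ is its smallest
eigenvalue on the exterior algebra, and a monomial has this eigenvalue only if it is divisible by~$e_x$.
So $e_x$ divides $e_{x'}$. By symmetry $e_x=\pm e_{x'}$.
\end{proof}

For $\sigma\in G(\QQ)^+$ write $\Gamma\sigma\Gamma=\bigsqcup_{j=1}^m\Gamma\sigma_j$. The normalized Hecke operator acts on
forms on~$S$ and on functions on $\Gamma\backslash\cG$ by
\[
T_\sigma\varphi=\frac1m\sum_j\sigma_j^*\varphi,\qquad (T_\sigma F)(h)=\frac1m\sum_jF(\sigma_jh).
\]
The two actions correspond under lifting. If $\varphi$ is a form on~$S$ with bounded lift~$F$, then the mean of~$F$
for the invariant probability measure on $\Gamma\backslash\cG$ is $K$-invariant. It is therefore the value at~$o$
of a $\cG$-invariant form, which we denote by~$\varphi^\natural$.

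\begin{lemma}\label{lem2}
Let $\varphi$ be a smooth $2d$-form on~$S$ whose lift is bounded and has bounded left-invariant first derivatives.
If $\int_{\widetilde Y}T_\sigma\varphi=0$ for all $\sigma\in G(\QQ)^+$, then $\int_{\widetilde Y}\varphi^\natural=0$.
\end{lemma}
\begin{proof}
Let $f$ be a vector-valued $L^2$ function on $\Gamma\backslash\cG$. The functions $h\mapsto f(\sigma_jh)$ are defined on a
common finite cover of $\Gamma\backslash\cG$. For the invariant probability measure they have the same norm and the same mean as~$f$.
So $T_\sigma$ preserves means and does not increase norms.

Let $F$ be the lift of~$\varphi$, and let $\mathcal C$ be the closed convex hull in~$L^2$ of the functions $T_\sigma F$.
A product of two normalized Hecke operators is a convex combination of such operators, so $\mathcal C$ is stable under
every~$T_\sigma$. The unique element $F_0\in\mathcal C$ of least norm thus satisfies $T_\sigma F_0=F_0$.
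By strict convexity of the norm, $F_0(\sigma h)=F_0(h)$ almost everywhere, for each $\sigma\in G(\QQ)^+$.
Since $G(\QQ)^+$ is dense in~$\cG$, the function $F_0$ is constant. It equals the mean of~$F$.

So some sequence of convex combinations of the $T_\sigma F$ tends to the mean of~$F$ in~$L^2$. These combinations
are uniformly bounded, and uniformly Lipschitz for a left-invariant metric on~$\cG$. Hence they converge at every point.
The lemma follows from fact~3) and dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{section3}

Call a linear subspace $W\subset V$ {\it transversal} to~$\cY$ if there is $h\in\cG$ such that $y=h\cdot o$ is a
smooth point of~$\cY$ and
\begin{equation}\label{transv}
T_y\cY+h_*W=T_yX.
\end{equation}
We first show that this is the same as being admissible, starting with the Hodge generic case.

\begin{proposition}\label{prop1}
Suppose that $Y$ is Hodge generic, so that $X=X_1\times\dots\times X_r$. Then $W$ is transversal to~$\cY$ if and only if
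\begin{equation}\label{ineq}
d_I+\dim p_I(W)\ge\dim X_I\qquad\text{for all } I\subset\{1,\dots,r\}.
\end{equation}
\end{proposition}
\begin{proof}
The group $\cG$ respects the product decomposition. Projecting~\eqref{transv} to~$X_I$ therefore gives~\eqref{ineq}.

Conversely, assume~\eqref{ineq}. Use the Harish-Chandra embedding to view $X$ as a bounded domain in~$V$.
This embedding is compatible with the product decomposition, and $V$ is Zariski open in the compact dual.
Let $q\colon V\to V/W$ be the quotient map. Choose a Hodge generic point $y\in\cY$ such that $Y$ is smooth at~$\pi(y)$,
and such that the restrictions to~$\cY$ of $q$ and of all the $p_I$ have maximal rank at~$y$.
This is possible, because only countably many proper analytic subsets of~$\cY$ are excluded.

By the constant rank theorem, $(y+W)\cap\pi^{-1}(Y)$ is a manifold near~$y$, with tangent space $T_y\cY\cap W$ at~$y$.
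Let $U$ be its irreducible component through~$y$. Let $D$ be a weakly special subvariety of least dimension that contains~$U$.
As $y$ is Hodge generic,
\[
D=\{p_I(y)\}\times X_J
\]
for some subset $I$ with complement~$J$. Let $G_J$ be the corresponding factor of~$G$, and put $\Gamma_J=\Gamma\cap G_J(\QQ)$.
The inclusion $D\subset X$ induces a map $\Gamma_J\backslash X_J\to S$, which is algebraic by Borel's theorem.
Let $Z$ be the component of the preimage of~$Y$ that passes through the point given by~$y$. Near that point the preimage
is a fibre of $p_I|_\cY$. Hence $Z$ is unique, it contains the image of~$U$, and $\dim Z=d-d_I$.
The set $(y+W)\cap D$ is open in an affine space~$L$ of dimension $\dim W-\dim p_I(W)$.

Now $U$ is a component of the intersection of~$L$ with the preimage of~$Z$ in~$X_J$. By the choice of~$D$ it lies in
no proper weakly special subvariety of~$X_J$. Theorem~B and~\eqref{ineq} give
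\begin{align*}
\dim(T_y\cY\cap W)=\dim U&\le\bigl(\dim W-\dim p_I(W)\bigr)+(d-d_I)-(\dim X-\dim X_I)\\
&\le\dim W+d-\dim X.
\end{align*}
(If $J$ is empty, the first inequality reads $0\le0$.) Therefore $T_y\cY+W=V$.

Finally, take $h\in\cG$ with $h\cdot o=y$. In Harish-Chandra coordinates the differential $h_*\in GL(V)$ of $h$ at~$o$ is
given by an element of~$K_\CC$, namely the canonical automorphy factor. So the set of $k\in K_\CC$ with
$T_y\cY+h_*kW=V$ is non-empty. It is Zariski open, hence it meets~$K$. For such $k\in K$, the element $hk$ satisfies~\eqref{transv}.
\end{proof}

\begin{proposition}\label{prop2}
For arbitrary $Y$, a subspace $W\subset V$ is transversal to~$\cY$ if and only if it is admissible.
\end{proposition}
\begin{proof}
Put $V_H=T_oX_H$. The elements $h\in\cG$ with $h\cdot o\in X_H$ are the products $h_1k$ with $h_1\in H(\RR)^+$ and $k\in K$.
Since $\cY\subset X_H$, it follows that $W$ is transversal to~$\cY$ if and only if there is $k\in K$ with the following
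two properties:
\[
V_H+kW=V,\qquad W'=V_H\cap kW \text{ is transversal to $\cY$ inside } X_H .
\]
The image of $\cY$ in the Shimura variety attached to $(H^{\rm ad},X_H)$ is Hodge generic, so Proposition~\ref{prop1} applies to~$W'$.
If the first property holds, then $V_H/W'\cong V/kW$, and hence
\[
\dim X_I-\dim p_I(W')=\codim_{V_H}\Bigl(W'+\sum_{i\notin I}V_i\Bigr)=\codim_V\Bigl(kW+\sum_{i\notin I}V_i\Bigr).
\]
So the two properties together say that the last codimension is at most $d_I$ for all~$I$; the first property is the case
$I=\emptyset$. Each minimum in~\eqref{defc} is attained on a dense open subset of the connected group~$K$.
One element $k$ therefore attains all of them, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) Let $f$ be the lift of~$\alpha$. Since $G(\QQ)^+$ is dense in~$\cG$, we have $\Res(\alpha)=0$ if and only if
$g^*\alpha$ vanishes on~$\cY$ for all $g\in\cG$. This means that $f(gh)$ vanishes on the subspace $h_*^{-1}T_y\cY\subset V$,
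for all $g$ and all $h$ such that $y=h\cdot o$ is a smooth point of~$\cY$. Equivalently, every element of $M(\alpha)$
vanishes on all these subspaces.

This family of subspaces is $K$-stable, and $M(\alpha)$ is generated by the $dz_A$ with $A$ occurring in~$\alpha$.
The form $dz_A$ is non-zero on a subspace~$T$ exactly when $T+W_A=V$. Thus $\Res(\alpha)\neq0$ if and only if
one of these $W_A$ is transversal to~$\cY$. Now apply Proposition~\ref{prop2}.

\smallskip

(ii) The map $\Res$ preserves degrees, so it is enough to consider a non-zero homogeneous class. Represent it on some
$S_{\Gamma'}$ by a form
\[
\xi=\sum_{x'}\omega^{j(x')}\wedge\alpha_{x'} .
\]
Here $\alpha_{x'}$ is a harmonic cusp form whose lift $f_{x'}$ takes values in $E_{x'}$. By Lemma~\ref{lem1} we may
assume that the modules $E_{x'}$ are pairwise non-isomorphic. Fix an index~$x$ with $\alpha_x\ne0$, and write $R=R(x)$, $j=j(x)$.
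By assumption $W_x$ is admissible and $R+j\le d$.

The two sets of weights that appear in~$e_x$ are disjoint. So there is a constant $\varepsilon\ne0$ with
\[
\varepsilon\, e_x\wedge\bar e_x=\Theta,\qquad \Theta:=\bigwedge_{\beta(x)\ne0} i\,dz_\beta\wedge d\bar z_\beta .
\]
Define closed $2d$-forms $\psi$ on~$S_{\Gamma'}$ and $\varphi$ on~$S$ by
\[
\psi=\varepsilon\,\xi\wedge\bar\alpha_x\wedge\omega^{d-R-j},\qquad
\varphi=\frac1{[\Gamma:\Gamma']}\sum_{\delta\in\Gamma'\backslash\Gamma}\delta^*\psi .
\]
By fact~1), $\varphi$ satisfies the boundedness assumptions of Lemma~\ref{lem2}.

We first compute~$\varphi^\natural$. The mean of $f_{x'}\otimes\bar f_x$ over $\Gamma'\backslash\cG$ is a $K$-invariant element of
$E_{x'}\otimes\overline E_x$. By Schur's lemma it vanishes for $x'\neq x$. For $x'=x$ the invariants form a line.
This line contains $\int_K ke_x\otimes\overline{ke_x}\,dk$, and both tensors have positive trace for an invariant
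Hermitian metric. So they are positive multiples of each other. Taking exterior products, we find
\begin{equation}\label{universal}
(\varphi^\natural)_o=C\int_K k\Theta\wedge\omega_o^{\,d-R}\,dk,\qquad C>0.
\end{equation}
On a $d$-dimensional complex subspace $T\subset V$, the form $k\Theta\wedge\omega_o^{d-R}$ is a non-negative multiple of the
volume form. The multiple is positive exactly when $T+kW_x=V$. By Proposition~\ref{prop2}, $W_x$ is transversal to~$\cY$.
So $\varphi^\natural$ is non-negative on the smooth locus of~$\cY$ and positive on a non-empty open subset. Therefore
\begin{equation}\label{positive}
\int_{\widetilde Y}\varphi^\natural>0 .
\end{equation}

Next we claim that for every $\sigma\in G(\QQ)^+$,
\begin{equation}\label{vanish}
\Res_\gamma[\xi]=0\ \text{ for all }\gamma\in\Gamma\sigma\Gamma\quad\Longrightarrow\quad
\int_{\widetilde Y}T_\sigma\varphi=0 .
\end{equation}
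The form $T_\sigma\varphi$ is an average of finitely many forms $\gamma^*\psi$ with $\gamma\in\Gamma\sigma\Gamma$.
Choose $\Gamma''\subset\Gamma$ of finite index, contained in all the corresponding groups $\gamma^{-1}\Gamma'\gamma$.
It suffices to show that each $\gamma^*\psi$ has integral zero on~$Y_{\Gamma''}$. By assumption, $\gamma^*\xi$ is exact on~$Y_{\Gamma''}$.
If $S$ is compact, we conclude by Stokes' theorem.

If $S$ is not compact, use fact~2) to write $\gamma^*\bar\alpha_x=\beta_c+d\eta$ on $S_{\Gamma''}$.
The map $Y_{\Gamma''}\to S_{\Gamma''}$ is proper, so $\beta_c$ contributes zero by Stokes' theorem.
The remaining part of $\gamma^*\psi$ is a constant multiple of $d\zeta$, where
$\zeta=\gamma^*\xi\wedge\eta\wedge\omega^{d-R-j}$. Both $\zeta$ and $d\zeta$ are bounded.
Since $S_{\Gamma''}$ is complete, there are compactly supported smooth functions $0\le\chi_m\le1$ with $\chi_m\to1$
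pointwise and $|d\chi_m|\le1/m$. By fact~3),
\[
\int_{Y_{\Gamma''}}d\zeta=\lim_m\int_{Y_{\Gamma''}}\chi_m\,d\zeta=-\lim_m\int_{Y_{\Gamma''}}d\chi_m\wedge\zeta=0 .
\]
This proves~\eqref{vanish}.

If $\Res[\xi]=0$, then \eqref{vanish} and Lemma~\ref{lem2} contradict~\eqref{positive}. Part~(ii) follows.

\smallskip

(iii) Let $S$ be compact. Each $\sigma$ defines a linear functional $\ell_\sigma[\varphi]=\int_{\widetilde Y}T_\sigma\varphi$ on the
finite-dimensional space $H^{2d}(S;\CC)$. Choose $\sigma_1,\dots,\sigma_s$ so that every $\ell_\sigma$ is a linear combination
of the~$\ell_{\sigma_i}$. The set $\bigcup_i\Gamma\sigma_i\Gamma$ is a finite union of cosets $\gamma\Gamma$; let $\Sigma$ be
a set of representatives. It depends neither on $\xi$ nor on~$\Gamma'$.

Suppose that $\Res_\gamma[\xi]=0$ for all $\gamma\in\Sigma$. The group $\Gamma$ acts on $H^*(Y_\infty)$, and
$\Res_{\gamma\delta}=\delta^*\Res_\gamma$ for $\delta\in\Gamma$. So~\eqref{vanish} gives $\ell_{\sigma_i}[\varphi]=0$
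for all~$i$, and hence $\ell_\sigma[\varphi]=0$ for all~$\sigma$. Again Lemma~\ref{lem2} contradicts~\eqref{positive}.
\end{proof}

\section{Applications}\label{section4}

The finite set in Theorem~\ref{thm1}(iii) does not depend on the level. This yields a statement about the ordinary restriction map.
Fix an embedding $G\subset GL_m$ over~$\QQ$, and let $\Gamma(N)$ be the group of elements of $G(\QQ)^+\cap GL_m(\ZZ)$ that are congruent to~$1$
modulo~$N$. Let $s_R(N)$ be the dimension of the space of strongly primitive classes of degree~$R$ on $S_{\Gamma(N)}$.

\begin{corollary}\label{cor1}
Let $G$ be $\QQ$-simple, let $\Gamma=\Gamma(N_1)$ with $N_1\geq3$, and suppose that $S$ is compact and $Y$ is Hodge generic.
There are $c>0$ and $N_0\ge1$ such that, for all $R\le d$ and all multiples $N$ of~$N_1$,
\[
b_R\bigl(Y_{\Gamma(N_0N)}\bigr)\ \ge\ \operatorname{rank}\Bigl(H^R\bigl(S_{\Gamma(N_0N)}\bigr)\to H^R\bigl(Y_{\Gamma(N_0N)}\bigr)\Bigr)
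\ \ge\ c\,s_R(N).
\]
\end{corollary}
\begin{proof}
Let $\Sigma$ be the finite set of Theorem~\ref{thm1}(iii). Clearing denominators, we find $N_0$ such that
$\gamma\,\Gamma(N_0N)\gamma^{-1}\subset\Gamma(N)$ for all $\gamma\in\Sigma$ and all~$N$.
On classes of level~$N$, each $\Res_\gamma$ with $\gamma\in\Sigma$ then factors through the displayed restriction map.
So $c=1/|\Sigma|$ works.
\end{proof}

\begin{remark}
The number of connected components of $Y_{\Gamma(N)}$ is bounded in~$N$. Indeed, the monodromy group of~$Y$ is Zariski dense
in~$G$ by~\cite{And}, so strong approximation~\cite{No} applies to its preimage in the simply connected cover of~$G$.
Thus Corollary~\ref{cor1} also bounds the Betti numbers of connected covers of~$\widetilde Y$ from below.
Many non-zero strongly primitive classes of low degree are constructed in~\cite{An, Li}.
\end{remark}

We turn to the moduli space $\cA_g$ of principally polarized abelian varieties, passing to a level cover
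when a torsion-free group is needed. Here $X$ is the Siegel space of symmetric matrices~$\tau$ with positive definite
imaginary part. Put $R_k=kg-k(k-1)/2$.

\begin{corollary}\label{cor2}
Let $1\le k<g$, and let $Y\subset\cA_g$ be Hodge generic of dimension at least~$R_k$. Let $Y[N]$ be a smooth projective model of an
irreducible component of the preimage of~$Y$ at level~$N$. Then $h^{R_k,0}(Y[N])$ is unbounded as $N$ varies.
\end{corollary}
\begin{proof}
Let $a\in GL_g(\CC)$ act on symmetric matrices by $\tau\mapsto a^T\tau a$. Let $u_0$ consist of the first $k$ columns of the
identity matrix. For $u=au_0\in\CC^{g\times k}$ put
\[
\eta_u=\det(a)^{-k}\,a^*\!\!\bigwedge_{i\le k,\ i\le j}d\tau_{ij}.
\]
An element $a$ that fixes $u_0$ multiplies the exterior product by $\det(a)^k$, so $\eta_u$ is well defined.
It is a decomposable $R_k$-form with constant coefficients, with kernel $W_u=\{\tau:\tau u=0\}$.
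The matrices of rank $<k$ have codimension at least two, so $u\mapsto\eta_u$ extends to a polynomial map.
This map is holomorphic in~$u$, hence pluriharmonic in $(\operatorname{Re}u,\operatorname{Im}u)\in\RR^{g\times2k}$,
and it satisfies $\eta_{au}=\det(a)^{-k}a^*\eta_u$.
By the transformation law for theta series with pluriharmonic coefficients~\cite{Fr}, the holomorphic $R_k$-form
\begin{equation}\label{theta}
\theta_{v,M}=\sum_{u\in v+M\ZZ[i]^{g\times k}} e^{\pi i\tr(\bar u^T\tau u)}\,\eta_u,\qquad v\in\ZZ[i]^{g\times k},\ M\ge1,
\end{equation}
is invariant under a congruence subgroup.

The differentials of the elements of~$\cG$ permute the subspaces $W_u$ with $u$ of rank~$k$. By Proposition~\ref{prop1}, there
is therefore a smooth point $y\in\cY$ such that $\eta_u$ is non-zero on $T_y\cY$ for some~$u$.
By Zariski density we can take $u=v\in\ZZ[i]^{g\times k}$. The non-zero linear function $t(\tau)=\tr(\bar v^T\tau v)$
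vanishes on~$W_v$, and $T_y\cY+W_v=T_yX$. So $t$ is not constant on~$\cY$ near~$y$.

For $n\ge1$ and $M\to\infty$, the form $\theta_{nv,M}$ converges locally uniformly to a non-zero multiple of
$e^{\pi in^2t}\eta_v$. These limits are linearly independent on~$\cY$ near~$y$. Hence the restrictions of the
forms~\eqref{theta} to~$\cY$ span a space of infinite dimension. Since $R_k<\dim\cA_g$, the forms~\eqref{theta} extend
holomorphically to smooth compactifications of level covers of~$\cA_g$ by~\cite{FP}. They thus pull back to holomorphic
forms on $Y[N]$ for sufficiently divisible~$N$.
\end{proof}

Let ${\rm Mod}_g[N]$ be the level~$N$ subgroup of the mapping class group of a closed surface of genus~$g$.
Putman~\cite{Pu} proved that its $k$th rational Betti number does not depend on~$N$ when $g$ is large compared to~$k$.
The next corollary shows that this independence fails in degree~$g$.

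\begin{corollary}\label{cor3}
For $g\ge3$, the rational Betti numbers of ${\rm Mod}_g[N]$ in degrees $g$ and $2g-1$ are unbounded as $N$ varies.
\end{corollary}
\begin{proof}
The closure of the Torelli locus is Hodge generic of dimension $3g-3$, and $R_1=g$, $R_2=2g-1$.
Pull the forms of Corollary~\ref{cor2} back to a smooth compactification of the moduli space of curves of level~$N$.
By Hodge theory, the holomorphic forms on a smooth projective variety inject into the cohomology of any dense Zariski open subset.
\end{proof}

The first of the following examples illustrates the role of the numbers~$d_I$. The second shows that
Theorem~\ref{thm1} cannot be extended to all classes of degree $\le d$.

\begin{example}\label{ex1}
Let $g=a+b$ with $a,b\geq 1$, and let $Y$ be the image in~$\cA_g$ of a Hodge generic subvariety of $\cA_a\times\cA_b$ whose projections have dimensions
$d_1$ and~$d_2$. Take $k=1$ above. The map $\tau\mapsto\tau u$ identifies $V/W_u$ with $\CC^a\oplus\CC^b$.
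For general~$u$ it sends $V_1$ onto~$\CC^a$ and $V_2$ onto~$\CC^b$. By Theorem~\ref{thm2}(i), a non-zero
$g$-form~\eqref{theta} has non-zero virtual restriction to~$Y$ if and only if
\[
d_1\ge a,\qquad d_2\ge b,\qquad d\ge g .
\]
\end{example}

\begin{example}\label{ex2}
Let $Y\subset\cA_4$ be the closure of the locus of hyperelliptic Jacobians. It is Hodge generic of dimension~$7$.
Let $\lambda_i$ be the Chern classes of the Hodge bundle. We claim that a non-zero class in the span of
$\lambda_1\lambda_2,\lambda_3\in H^6(\cA_4)$ has zero virtual restriction to~$Y$.

These two classes are linearly independent. Indeed, if a combination $P$ vanishes on~$\cA_4$, then on a smooth toroidal
compactification of a level cover it is a sum of Gysin images from the boundary components.
The class $\lambda_4$ vanishes on the boundary~\cite[Theorem~3]{CMOP}, so $\lambda_4P=0$.
But the square-free monomials in the $\lambda_i$ are independent on the compactification~\cite{vdG}. So $P$ is the trivial combination.

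The space $B$ of hyperelliptic curves of genus~$4$ and compact type maps properly and birationally onto~$Y$.
It is the open subset of $\overline{M}_{0,10}/\mathfrak S_{10}$ where every node divides the markings into two sets of odd size.
By~\cite{Ke}, the Chow group $A^3(B)_\QQ$ is spanned by the strata of codimension three. There are two of them.
Their dual trees have four $4$-valent vertices, which form either a chain or a star.
Consider the stratum given by a chain of three vertices with a $6$-valent middle vertex. Label the half-edges at this vertex
by $1,\dots,6$, where $1$ and $2$ are the nodes. After the divisors $D_{ij}$ are removed from $\overline M_{0,6}$, Keel's relation reads
\[
D_{125}+D_{126}=D_{135}+D_{136}.
\]
The divisors on the left give the star, and those on the right give the chain. So $\dim A^3(B)_\QQ\le1$, and some
non-trivial combination of $\lambda_1\lambda_2$ and $\lambda_3$ vanishes on~$B$, hence on~$\widetilde Y$. The $\lambda_i$ are represented by
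$\cG$-invariant forms, so this combination is fixed by $G(\QQ)^+$. The claim follows.
\end{example}

\end{document}
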